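\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\wh}{\widehat}
\newcommand{\Og}{\Omega_{\mathrm g}}
\newcommand{\Oo}{\Omega_{\mathrm o}}
\newcommand{\Ocl}{\Omega_{\mathrm{cl}}}
\newcommand{\Oor}{\Omega_{\mathrm{or}}}
\newcommand{\TT}{\mathbb T}
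\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\gdP}{\mathbf{gdSpaces}^{\wedge}}
\newcommand{\dP}{\mathbf{dSpaces}^{\wedge}}

\title{Profinite completions of coloured operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blom and Moerdijk showed that their profinite completion of $\infty$-operads has the universal property of Boavida--Horel--Robertson for operads with one colour, no constants and no unary operations besides the identity. We prove this for all open and all closed $\infty$-operads, with arbitrary colours and unary operations, and show that it fails for the model structure based on all trees. We also determine the fibrant objects of the Segal and complete Segal model structures for all four categories of trees. In the open and closed cases, a Reedy fibrant Segal object is fibrant in the Segal model structure precisely if the homotopy category of its unary operations is an inverse limit of finite categories.
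\end{abstract}

\section{Introduction}

This paper compares two notions of profinite operad up to homotopy. One can ask for an inverse limit of operads that are finite in a homotopical sense, or for an up-to-homotopy operad in profinite spaces. The second notion appears in the work of Horel \cite{Hor} and Boavida--Horel--Robertson \cite{BHR} on the Grothendieck--Teichm\"uller group. In \cite{BHR}, the profinite completion of an operad $X$ is defined as the universal dendroidal profinite space under $X$ that satisfies the Segal condition. The first notion underlies the model categories of Blom and Moerdijk \cite{BM1,BM}, in which profinite completion is a left Quillen functor.

Following \cite{BM}, let $\Og$ be one of the categories $\Omega$, $\Oo$, $\Ocl$ and $\Oor$ of all, open, closed and reduced open trees. They model, respectively, all operads, operads without constants (nullary operations), operads with a unique constant of each colour, and open operads whose unary operations are invertible. The category $\gdP$ of presheaves of profinite spaces on $\Og$ has a Segal model structure $\gdP_{RS}$ and, for $\Og\neq\Oor$, a complete Segal model structure $\gdP_{RSC}$. We call a presheaf of profinite spaces that satisfies the Segal condition a \emph{Segal object}. We write $\wh X$ for levelwise completion, $U$ for its derived right adjoint, and $\Map$ for mapping spaces derived with respect to the levelwise equivalences.

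The main result of Blom and Moerdijk \cite[Thm.~9.1]{BM} says that the two notions, and the two completions, agree on $\Oor$ when the space of colours is contractible. They suspect that the same holds for closed uncoloured operads. We know of no later extension in the literature. Our first theorem confirms their expectation, and removes all hypotheses on colours and unary operations.

\begin{theoremA}\label{A}
Let $\Og$ be $\Oo$, $\Ocl$ or $\Oor$, let $X$ be any dendroidal Segal space on $\Og$, and let $\wh X_f$ be a fibrant replacement of $\wh X$ in $\gdP_{RS}$. Then
\[\Map(\wh X_f,Y)\longrightarrow\Map(X,UY)\]
is an equivalence for every Segal object $Y$. In particular, if $\wh X$ satisfies the Segal condition, then $\wh X\to\wh X_f$ is a levelwise equivalence. For $\Oo$ and $\Ocl$, a fibrant replacement in $\gdP_{RSC}$ has the same universal property among complete Segal objects.
\end{theoremA}

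In \cite{BM}, the universal property is obtained by showing that all the Segal objects in question are fibrant up to levelwise equivalence. With infinitely many colours this is false (Example~\ref{stralka}). Our second theorem identifies the obstruction. Given a Segal object $Y$, choose a Stone space $S$ and a map $S\to Y(\eta)$ that is surjective on components. Let $Y(n)$ be the profinite space of all $n$-ary operations with colours in $S$. The Stone spaces $\pi_0Y(n)$ form an operad $hY$, whose unary operations form a category $h_1Y$.

\begin{theoremA}\label{B}
Let $Y\in\gdP$ be Reedy fibrant. Then $Y$ is fibrant in $\gdP_{RS}$ if and only if it satisfies the Segal condition and the following holds.
\begin{enumerate}[(a)]
\item For $\Og=\Oor$: no further condition.
\item For $\Og=\Oo$ or $\Ocl$: the category $h_1Y$ is a cofiltered limit of finite categories. This is automatic if $\pi_0Y(\eta)$ is finite.
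\item For $\Og=\Omega$: the two conditions below.
\begin{enumerate}
\item[\rm(F)] The operad $hY$ is a cofiltered limit of operads that have finitely many colours and finite sets of operations, these sets being singletons in all large arities.
\item[\rm(N)] For every $n\geq0$ and every map $Y(n)\to K$ to a $\pi$-finite space, there is an $m_0$ such that for $m\geq m_0$ each composite
\[Y(c_1,\dots,c_n,b_1,\dots,b_m;d)\longrightarrow Y(n)\longrightarrow K,\]
where the first map inserts constants of colours $b_1,\dots,b_m$, is trivial on $\pi_k$ for all $k\geq1$ and all base points.
\end{enumerate}
\end{enumerate}
For $\Og\neq\Oor$, the fibrant objects of $\gdP_{RSC}$ are those of $\gdP_{RS}$ that are complete.
\end{theoremA}

In particular, the conditions do not depend on the choice of $S$. The category $\Omega$ cannot be added to the list in Theorem~\ref{A}.

\begin{theoremA}\label{C}
Let $X$ be an uncoloured $\infty$-operad such that $X(0)$ and $X(2)$ are nonempty and $X(1)$ is connected. Then its completions in $\dP_{RS}$ and $\dP_{RSC}$ are terminal. Hence Theorem~\ref{A} fails for $\Omega$, already for the unital associative operad.
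\end{theoremA}

Thus the unital little discs operads, framed or not, have to be completed using closed trees, and Theorem~\ref{A} shows that this gives the right answer. For operads that are neither open nor closed, a completion in the sense of \cite{BHR} still exists for formal reasons (Lemma~\ref{exists}), but we do not describe it in terms of finite operads.

The induction on arity in \cite{BM} starts from trivial unary operations. We climb the Postnikov tower instead. The homotopy groups of an operad form a module over a topological version of its twisted arrow category, and the main point is that this category is an inverse limit of finite ones (Proposition~\ref{transitive} and Lemma~\ref{twprof}). To deduce Theorem~\ref{A}, we show that the closure of the image of a discrete operad, after a change of colours, always satisfies the condition of Theorem~\ref{B}(b).

Several ingredients have a history. Theorem~\ref{B} is a homotopical form of Numakura's theorem that Stone topological monoids are profinite \cite{Num}. Jones \cite{Jon} extended that theorem to categories with finitely many objects, and Stralka's example \cite{Str} shows that it fails for infinitely many. Postnikov towers of enriched categories go back to Dwyer--Kan--Smith \cite{DKS}; see also \cite{HNP}. Twisted arrow categories of operads are due to Hoang \cite{Hoa} and Burkin \cite{Bur}. Our truncation by width is a variant of the arity truncations in \cite{GW,BM,DL}.

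\paragraph{Overview of the paper}
Section~\ref{s2} collects facts on profinite spaces and Segal objects. In Section~\ref{s3} we describe the fibrant objects as limits of $\pi$-finite operads and establish closure properties of this class. Section~\ref{s4} contains no homotopy theory; it gives two criteria for a topological category to be profinite. One of them is applied to Postnikov towers in Section~\ref{s5}, which leads to Theorem~\ref{B} in Section~\ref{s6}. The other enters in Section~\ref{s7}, where we prove Theorems~\ref{A} and~\ref{C}.

\section{Preliminaries}\label{s2}

We use the language of $\infty$-categories, so limits of spaces are homotopy limits. An object $A$ is \emph{cocompact} if $\Map(-,A)$ sends cofiltered limits to colimits.

\subsection{Profinite spaces}\label{s21}

Let $\cS$ be the $\infty$-category of spaces, $\cS_\pi$ that of $\pi$-finite spaces, and $\cP=\Pro(\cS_\pi)$. Quick's model category presents $\cP$ \cite[\S7]{BHH}. The weak equivalences of the Reedy model structure on $\gdP$ are levelwise \cite[Prop.~6.3]{BM}, so it presents $\Fun(\Og^{op},\cP)$ by \cite[Thm.~7.9.8]{Cis}.

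The right adjoint $U\colon\cP\to\cS$ of profinite completion is conservative, and $\pi_kU$ commutes with cofiltered limits for all $k\geq0$ \cite[Thm.~E.3.1.6, \S E.5.2]{SAG}. Points, fibres and homotopy groups refer to underlying spaces, and \emph{surjective} means surjective on $\pi_0$. A diagram in $\cP$ indexed by a finite poset is a cofiltered limit of diagrams in $\cS_\pi$ \cite[Prop.~5.3.5.15]{HTT}. Hence images of maps, the truncations $\tau_kB$ and the bundles of groups $\pi_kB\to B$ extend from $\cS_\pi$ to $\cP$, compatibly with $U$ and with cofiltered limits. The $0$-truncated objects of $\cP$ are the Stone spaces.

A map in $\cP$ is \emph{finite} if it is a base change of a map in $\cS_\pi$, and a \emph{finite covering} if it is also $0$-truncated. The finite maps to $B$ span a full subcategory $\Fin(B)\subseteq\cP_{/B}$ that is closed under finite limits. Since $\pi$-finite spaces are cocompact,
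\begin{equation}\label{fin}
\Fin(\lim_iB_i)\simeq\colim_i\Fin(B_i)
\end{equation}
for every cofiltered diagram.

Every surjection in $\cP$ is a cofiltered limit of surjections in $\cS_\pi$. Its target is therefore the colimit of its \v Cech nerve, as totalizations of uniformly truncated spaces commute with filtered colimits. Every $B$ receives a surjection from a Stone space $S$, for example the vertices of a fibrant model. Let $\Pi(B,S)$ be the groupoid with objects $S$ and arrows $\pi_0(S\times_BS)$. Writing $S\to B$ as a cofiltered limit of surjections from finite sets to $\pi$-finite spaces, we obtain two facts. First, $\Pi(B,S)$ is a cofiltered limit of finite groupoids. Second, pullback to $S$ identifies finite coverings of $B$ with finite coverings of $S$ carrying a continuous action of $\Pi(B,S)$, and likewise for cofiltered limits of these.

Fix $k\geq1$. Let $\mathbf F(B)$ be the $\infty$-category of factorizations $B\to B'\to\tau_{k-1}B$ whose second map is finite, with fibres of type $K(-,k)$. Let $\mathbf G(B)$ be the ordinary category of homomorphisms $\phi\colon\pi_kB\to G'$ to a group object in finite coverings of $B$, such that
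\begin{enumerate}
\item[(I)] if $k\geq2$, then $G'$ is abelian; if $k=1$, then the monodromy of each $g\in\pi_1(B,b)$ on $G'_b$ is conjugation by $\phi(g)$.
\end{enumerate}
Both are contravariant in $B$, by pullback.

\begin{lemma}\label{gerbe}
Taking $\pi_k$ of the fibres is a natural equivalence $\mathbf F(B)\to\mathbf G(B)$.
\end{lemma}

\begin{proof}
Condition (I) is an equality between two maps into $G'$. By \eqref{fin}, both sides therefore send cofiltered limits to colimits, and we may assume that $B$ is $\pi$-finite. Both sides are then the limit, over the points of $\tau_{k-1}B$, of their values on the fibres of $B\to\tau_{k-1}B$. So we may assume that $B$ is $(k-1)$-connected. A point $b\in B$ makes every space under $B$ pointed, and identifies both sides with the category of finite groups under $\pi_k(B,b)$, abelian if $k\geq2$.
\end{proof}

\subsection{Trees and Segal objects}\label{s22}

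For trees and their faces we refer to \cite[Ch.~3]{HM}. A \emph{stump} is a vertex without inputs. In $\Omega$, $\Oo$ and $\Oor$, a \emph{cutting edge} is an inner edge. In $\Ocl$, it is an edge that is neither the root nor directly below a stump. In $\Ocl$ the symbols $\eta$ and $C_m$ ($m\geq1$) stand for the closures of these trees, and the faces of a tree correspond to the sets of edges having a lowest element. In all cases, the trees without cutting edges are $\eta$ and the corollas $C_m$. A cutting edge $e$ divides $T$ into a lower face $T_e$ and an upper face $T^e$, and its contraction is a face $T/e$.

The \emph{size} $|T|$ is the number of edges plus the number of vertices. The \emph{width} of $T$ is the number of leaves plus the number of stumps. Maps of trees preserve incomparability of edges, so the source of a map is never wider than its target. For $n\geq1$, write $\Og^{\leq n}$ for the full subcategory of trees of width at most $n$. The letter $\TT$ denotes any of the categories $\Og$ and $\Og^{\leq n}$.

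A \emph{Segal object} on $\TT$ is a functor $Y\colon\TT^{op}\to\cP$ such that $Y(T)\simeq Y(T_e)\times_{Y(\eta)}Y(T^e)$ for all cutting edges. For functors to $\cS$ we say \emph{Segal space}. We regard Segal objects on $\Og$ as Segal objects on $\Omega$ as follows: we extend open ones by $\varnothing$, precompose closed ones with the closure functor, and first precompose reduced ones with the reduction $\Oo\to\Oor$. These embeddings preserve cofiltered limits. Restriction to $\Og$ is right adjoint and left inverse to them. It preserves the Segal condition, also in bounded width; for closed trees, this follows by pasting pullback squares.

If $A$ is a union of faces of $T$, then $Y(A)$ denotes the limit of $Y$ over the finite poset of faces in $A$. The boundary $\partial T$ consists of the proper faces, and the horn $\Lambda^eT$ of the faces other than $T$ and $T/e$. The next lemma is standard (cf.\ \cite[\S2]{CM}), but we will need its proof.

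\begin{lemma}\label{horn}
A presheaf $Y$ on $\TT$ satisfies the Segal condition if and only if $Y(T)\to Y(\Lambda^eT)$ is an equivalence for all $T$ and all cutting edges $e$.
\end{lemma}

\begin{proof}
The faces of $T$ not contained in $T_e\cup T^e$ come in pairs $\{F,F/e\}$, where $F$ runs over the faces having $e$ as a cutting edge. Adjoin these pairs in order of the size of $F$. Each step is a pushout of $\Lambda^eF\to F$, and the last one is $\Lambda^eT\to T$. So if the horn condition holds for trees smaller than $T$, then the two conditions at $T$ are equivalent.
\end{proof}

\subsection{Changing the colours}

Evaluation at $\eta$ has a right adjoint $E$, with $E(B)(T)=B^{\mathrm{edges}(T)}$. For a Segal object $Y$ and a map $B\to Y(\eta)$, put
\[Y_B=Y\times_{E(Y(\eta))}E(B).\]
This is a Segal object with $Y_B(\eta)=B$. For a surjection $S\to Y(\eta)$ from a Stone space, the notation of the introduction is $Y(n)=Y_S(C_n)$ and $hY=\tau_0Y_S$, with $Y$ regarded as a Segal object on $\Omega$. The $\tau_kY_S$ are Segal objects, since truncation preserves pullbacks over Stone spaces. We identify an operad in Stone spaces with its nerve.

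Suppose that $\Og\neq\Oor$. A Segal object $W$ is \emph{complete} if $UW$ is. Completeness is a finite limit condition and $U$ is conservative, so $\Map(V,W)$ is then complete for every $V\in\cP$. We recall from \cite[Ch.~12]{HM} that every Segal space $X$ has a functorial completion $X\to X^c$ which is a Dwyer--Kan equivalence, and that mapping into a complete Segal space inverts Dwyer--Kan equivalences.

\begin{lemma}\label{DK}
If $B\to Y(\eta)$ is surjective and $W$ is a complete Segal object, then $\Map(Y,W)\to\Map(Y_B,W)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $B_\bullet$ be the \v Cech nerve of $B\to Y(\eta)$. Then $Y_{B_\bullet}$ is the \v Cech nerve of the levelwise surjection $Y_B\to Y$, so its colimit is $Y$. Each projection $B_p\to B$ has a section. Hence $\Map(V,Y_{B_p})\to\Map(V,Y_B)$ is a Dwyer--Kan equivalence for every $V\in\cP$. By the Yoneda lemma, $\Map(Y_B,W)\to\Map(Y_{B_p},W)$ is an equivalence. The cosimplicial space $\Map(Y_{B_\bullet},W)$ is thus constant.
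\end{proof}

\section{Limits of $\pi$-finite operads}\label{s3}

In this section we restate fibrancy without reference to a model, and give three ways of producing fibrant objects.

\subsection{Maps of finite type}

For a map $f\colon Y\to Z$ of presheaves on $\TT$, write
\[f_T\colon Y(T)\longrightarrow Y(\partial T)\times_{Z(\partial T)}Z(T)\]
for the matching map. Let $i\colon\TT_N\to\TT$ be the inclusion of the trees of size at most $N$, which form an essentially finite category. If $|T|>N$, then any map from a tree in $\TT_N$ to $T$ factors through $\partial T$. Together with an induction on size, this shows that $Y\simeq Z\times_{i_*i^*Z}i_*i^*Y$ if and only if $f_T$ is an equivalence for all $|T|>N$.

\begin{definition}
A map $f\colon Y\to Z$ of Segal objects on $\TT$ is \emph{of finite type} if it is levelwise finite and $f_C$ is an equivalence for all but finitely many corollas $C$ in $\TT$. A Segal object $Y$ is \emph{$\pi$-finite} if $Y\to*$ is of finite type, and \emph{pro-$\pi$-finite} if it is a cofiltered limit of $\pi$-finite ones.
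\end{definition}

In bounded width the condition on corollas is vacuous. For complete objects, and for all objects on $\Oor$, being $\pi$-finite has the same meaning as in \cite[Def.~3.6]{BM}. The next lemma is a relative form of an observation underlying \cite[\S2.3]{BM1}.

\begin{lemma}\label{match}
If $f$ is of finite type, then $f_T$ is an equivalence for all but finitely many trees $T$. The pro-$\pi$-finite objects are closed under limits and retracts.
\end{lemma}

\begin{proof}
For a cutting edge $e$, consider
\begin{equation}\label{hornfac}
Y(T)\xrightarrow{f_T}Y(\partial T)\times_{Z(\partial T)}Z(T)\longrightarrow Y(\Lambda^eT)\times_{Z(\Lambda^eT)}Z(T).
\end{equation}
The second map is a base change of $f_{T/e}$, and the composite is an equivalence by Lemma~\ref{horn}. So $f_T$ is an equivalence if $f_{T/e}$ is, and $f_T$ is $(k-1)$-truncated if $f_{T/e}$ is $k$-truncated. Choose $k$ such that $f_C$ is $k$-truncated for all corollas $C$. If $f_T$ is not an equivalence and $T\neq\eta$, then $T$ has at most $k+1$ cutting edges, and contracting them gives one of finitely many corollas. There are finitely many such trees.

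In particular, a $\pi$-finite object is right Kan extended from a diagram of $\pi$-finite spaces on some $\TT_N$. Limits of uniformly truncated spaces over a finite category commute with filtered colimits, so such an object is cocompact. The $\pi$-finite objects are also closed under finite limits. Hence their pro-category embeds in $\Fun(\TT^{op},\cP)$ fully faithfully, preserving limits.
\end{proof}

\begin{proposition}\label{descent}
If $f\colon Y\to Z$ is of finite type and $Z$ is pro-$\pi$-finite, then $Y$ is pro-$\pi$-finite.
\end{proposition}

\begin{proof}
Write $Z=\lim_jZ_j$ with $Z_j$ $\pi$-finite. Choose $N$ such that $f_T$ is an equivalence for $|T|\geq N-2$, and $k$ such that $i^*f$ is levelwise $k$-truncated. Then $i^*Y$ is an object of the lax limit, over $T\in\TT_N$, of the categories of $k$-truncated objects in $\Fin(Z(T))$. These have $k$-truncated mapping spaces and $\TT_N$ is finite, so this lax limit commutes with the filtered colimit \eqref{fin}. Thus $i^*Y$ is pulled back from a levelwise finite map $Y'_j\to i^*Z_j$.

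Consider the following finitely many conditions on this map: the composites \eqref{hornfac} are equivalences for $|T|\leq N$, and the matching maps are equivalences for $N-2\leq|T|\leq N$. Each concerns a map in $\Fin(Z_j(T))$ that becomes invertible in $\Fin(Z(T))$. By \eqref{fin}, they all hold after increasing $j$.

Put $Y_j=Z_j\times_{i_*i^*Z_j}i_*Y_j'$. The matching maps of $Y_j\to Z_j$ are equivalences for all $|T|\geq N-2$, so $Y_j$ has $\pi$-finite values by induction on size. As $|T/e|=|T|-2$, both maps in \eqref{hornfac} are equivalences for $|T|>N$. By Lemma~\ref{horn}, $Y_j$ is a $\pi$-finite Segal object. Finally $Y\simeq Y_j\times_{Z_j}Z$, because both sides are the relative right Kan extension of $i^*Y$. Now apply Lemma~\ref{match}.
\end{proof}

\subsection{Bounding the width and changing the colours}

Let $R_nY$ be the right Kan extension to $\Og$ of the restriction of $Y$ to $\Og^{\leq n}$. Compare \cite{DL} for the analogous extension from closed trees of bounded valence.

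\begin{lemma}\label{width}
Let $Y$ be a Segal object on $\Og=\Oo$ or $\Ocl$. If $Y|_{\Omega^{\leq n}}$ is pro-$\pi$-finite, then $R_nY$ is a pro-$\pi$-finite Segal object on $\Og$. Moreover, $Y$ is pro-$\pi$-finite on $\Og$ if and only if $Y|_{\Omega^{\leq n}}$ is pro-$\pi$-finite for every $n$.
\end{lemma}

\begin{proof}
Restriction from $\Omega^{\leq n}$ to $\Og^{\leq n}$ preserves limits and $\pi$-finite objects. So for the first claim, it suffices to show that the right Kan extension of a $\pi$-finite $A$ on $\Og^{\leq n}$ is $\pi$-finite. Its value at $T$ is the value of $A$ on the union of the faces of $T$ of width at most $n$. This is a $\pi$-finite space, and the matching map at $T$ is an equivalence if $T$ has width greater than $n$. For open and closed trees, the faces $F$ and $F/e$ in the proof of Lemma~\ref{horn} have the same width. Adjoining only the pairs of width at most $n$ therefore proves the Segal condition.

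The ``if'' part of the second claim follows from $Y\simeq\lim_nR_nY$. The ``only if'' part holds because the embeddings of Section~\ref{s22} preserve cofiltered limits and $\pi$-finiteness of the values.
\end{proof}

\begin{lemma}\label{colours}
Let $Y$ be a Segal object on $\Og\neq\Oor$.
\begin{enumerate}[(a)]
\item If $Y$ is pro-$\pi$-finite, then $Y\simeq(Y^c)_{Y(\eta)}$, where $Y^c$ is a cofiltered limit of complete $\pi$-finite objects and $Y(\eta)\to Y^c(\eta)$ is surjective. If $Y$ is also complete, then $Y\simeq Y^c$.
\item If $B\to Y(\eta)$ is surjective, then $Y$ is pro-$\pi$-finite if and only if $Y_B$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A$ be $\pi$-finite. Then $A(\eta)\to A^c(\eta)$ is surjective and $A\simeq(A^c)_{A(\eta)}$. The loop spaces of $A^c(\eta)$ are unions of components of spaces of unary operations of $A$. It follows that $A^c$ is $\pi$-finite. For $Y=\lim A_i$, put $Y^c=\lim A_i^c$; surjectivity passes to the limit by compactness. If $Y$ is complete, then $UY\to UY^c$ is a Dwyer--Kan equivalence of complete Segal spaces, hence an equivalence.

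(b) All objects $E(B)$ are pro-$\pi$-finite, which gives ``only if''. Conversely, let $W=(Y_B)^c$. By Lemma~\ref{DK}, the map $Y_B\to W$ extends to $Y$. The resulting map $Y\to W_{Y(\eta)}$ becomes an equivalence after base change along the levelwise surjection $E(B)\to E(Y(\eta))$. So it is an equivalence, and its target is pro-$\pi$-finite.
\end{proof}

\subsection{Fibrant objects}

\begin{proposition}\label{model}
A Reedy fibrant object is fibrant in $\gdP_{RS}$ if and only if it is a pro-$\pi$-finite Segal object. It is fibrant in $\gdP_{RSC}$ if and only if it is in addition complete.
\end{proposition}

\begin{proof}
A fibrant object is a cofiltered limit of lean (complete) Segal spaces, and this is a homotopy limit \cite[Prop.~5.11, 5.13]{BM}. Lean Segal spaces are $\pi$-finite.

Conversely, both model structures are left Bousfield localizations of the Reedy model structure. So their fibrant objects are the Reedy fibrant objects in a class that is closed under equivalences and limits (cf.\ \cite[Lem.~6.11]{BM}). This class contains the complete $\pi$-finite objects, and all $\pi$-finite objects on $\Oor$, since these have lean fibrant models \cite[Thm.~3.8, Cor.~3.9]{BM}. For $RS$ it also contains $E(K)$ for every lean Kan complex $K$, hence every $E(B)$. Lemma~\ref{colours}(a) concludes the proof.
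\end{proof}

Consequently, the completion $\wh X_f$ corepresents $\Map(X,U-)$ on the (complete) pro-$\pi$-finite objects.

\section{Stone categories}\label{s4}

A \emph{Stone category} $C$ is a category object in Stone spaces, with objects $C_0$ and arrows $C_1$. It is \emph{profinite} if it is a cofiltered limit of finite categories. The purpose of this section is to prove two criteria for profiniteness, Propositions~\ref{opensource} and~\ref{transitive}.

\subsection{Modules}

A \emph{left module} is a Stone space $M\to C_0$ with a continuous covariant action of $C$; right modules are contravariant. A module is \emph{finite} if $M\to C_0$ is a finite covering, and \emph{profinite} if it is a cofiltered limit of finite modules. Write $P$ for the right module $C_1$, mapping to $C_0$ by the source.

We constantly use that a continuous map from a cofiltered limit of Stone spaces to a finite set factors through some stage, and that two such maps which agree on the limit agree at some stage. Thus finite categories and finite modules are cocompact, and the profinite ones are closed under limits. After trivializing the covering, a finite module is a continuous functor to the finite category of the sets $\{1,\dots,r\}$, $0\leq r\leq N$, for some $N$. A map of finite modules is a continuous functor to its arrow category. In particular, a finite module over a cofiltered limit of Stone categories is pulled back from some stage.

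\begin{lemma}\label{coind}
Suppose that $P=\lim_iP_i$ with $P_i$ finite. Let $M$ be a left module and $\psi\colon M\to K$ a continuous map to a finite set. For $i$ large, $\psi$ factors through a map $\psi_i\colon M\to K^{P_i}$ to a finite left module, with the following properties.
\begin{enumerate}[(a)]
\item Given $*\in K$ and a closed subset $I\subseteq M$ with $\psi(fm)=*$ for all $m\in I$ and all $f$, the map $\psi_i$ sends $I$ to the constant functions $*$ for $i$ large.
\item If $M$ is a module of groups and $\psi$ is a fibrewise homomorphism to a group $K$, then $\psi_i$ is a homomorphism for $i$ large.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $(f,m)\mapsto\psi(fm)$ on $P\times_{C_0}M$ factors through some $P_i\times_{C_0}M$. Let $\psi_i$ be the adjoint, so that evaluation at the image of the identity recovers $\psi$. Equivariance, (a) and (b) are equalities of maps to $K$ that hold for $P$, hence for some $P_i$.
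\end{proof}

Call $C$ \emph{separated} if every closed submodule of a left module is an intersection of clopen submodules. The next statement is in the spirit of exodromy \cite{BGH,MY}; we give a direct proof.

\begin{proposition}\label{modules}
The following are equivalent, and imply that $C$ is separated:
\begin{enumerate}[(i)]
\item $C$ is profinite;
\item the right module $P$ is profinite;
\item all left modules are profinite.
\end{enumerate}
\end{proposition}

\begin{proof}
If $C=\lim F_i$ with $F_i$ finite, then $P=\lim\,(F_i)_1\times_{(F_i)_0}C_0$. So (i) implies (ii).

Assume (ii). Let $I\subseteq M$ be a closed submodule, and $\psi$ the indicator function of a clopen set $V$ disjoint from $I$. By Lemma~\ref{coind}(a), $\psi_i^{-1}(0)$ is a clopen submodule that contains $I$ and misses $V$. Hence $C$ is separated. Now consider the map from $M$ to the limit of all finite modules $F$ under $M$. It is injective by Lemma~\ref{coind}. The $F$-component of a point of the limit lies in every clopen submodule of $F$ containing the image of $M$, hence in that image. By compactness the map is surjective, which proves (iii).

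Assume (iii), and let $\wh C$ be the limit of all finite categories under $C$. It has the same objects as $C$, as one sees using full images and codiscrete categories. By the remarks above, it has the same category of finite modules. For both $C$ and $\wh C$, the category of left modules is the pro-category of the finite ones. So restriction is an equivalence between the categories of left modules, commuting with the forgetful functors to Stone spaces over $C_0$. It therefore preserves the free module on $C_0$, which means that $C_1\to\wh C_1$ is bijective.
\end{proof}

Since (i) is self-dual, right modules over a profinite category are profinite too. It follows that the category of elements of any module over a profinite category is profinite.

\begin{lemma}\label{groups}
Let $G$ be a left module of groups over a profinite category $C$.
\begin{enumerate}[(a)]
\item For each $g\neq1$ in $G$ there is a continuous fibrewise homomorphism $\psi\colon G\to K$ to a finite group with $\psi(g)\neq1$.
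\item The image $I$ of a homomorphism from $G$ to a finite module of groups $G'$ is an intersection of clopen submodules of groups.
\item $G$ is the limit of the finite modules of groups under it.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Say $g\in G_x$. Choose a finite quotient $G_x\to K$ in which $g$ survives, and extend it to a continuous map $G\to K$. The objects over which this map is not multiplicative form a closed set missing $x$. Make it trivial outside a clopen neighbourhood of $x$ that avoids this set.

(b) Write $C=\lim F_i$, with $G'$ pulled back from compatible modules of groups $G'_i$ over the finite categories $F_i$, all with fibres of order at most $r$. Let $I_i\subseteq G'_i$ be the submodule of groups generated by the image of $I$. Its elements are the products $(f_1x_1)\cdots(f_rx_r)$, with $f_l$ an arrow of $F_i$ and $x_l$ in the image of $I$. Suppose that $x\in G'$ maps into every $I_i$. The expressions of this form for the images of $x$ make up a cofiltered system of nonempty finite sets. A point of its limit writes $x$ as such a product with $f_l\in C_1$ and $x_l\in I$. So $x\in I$.

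(c) Argue as for (iii) above, using (a) and Lemma~\ref{coind}(b) for injectivity, and (b) for surjectivity.
\end{proof}

\subsection{Two criteria for profiniteness}

\begin{lemma}\label{openmod}
If $C$ is separated, then every right module $M$ for which $M\to C_0$ is open is profinite.
\end{lemma}

\begin{proof}
Let $L\to C_0$ be the \'etale space of the sheaf $V\mapsto C^0(M|_V,\{0,1\})$. Its stalks are the sets $C^0(M_x,\{0,1\})$. Two sections differ on the image of a clopen set, and this image is clopen, so $L$ is Hausdorff. The formula $(fb)(m)=b(mf)$ defines a left action on $L$. It is continuous: for continuous $b,b'\colon M\to\{0,1\}$, the set of $f$ with $b(mf)=b'(m)$ for all $m$ is open, by compactness of $M$.

Fix a continuous map $b\colon M\to\{0,1\}$, viewed as a section of $L$. It generates a compact submodule $Cb$. Choose a compact open $V\supseteq Cb$. The submodule $CV$ is compact, hence a Stone space. As $C$ is separated, there is a clopen submodule $W$ of $CV$ with $Cb\subseteq W\subseteq V$. Then $W$ is compact and open in $L$, so it is a finite module. Evaluation gives a map $M\to\{0,1\}^W$ to a finite right module, through which $b$ factors.

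Since $M\to C_0$ is open, the image of $M$ in a finite module is clopen. So the finite quotient modules of $M$ form a cofiltered system that separates points, and $M$ is its limit.
\end{proof}

For partial orders, the following goes back to Esakia \cite{Esa}. For finite $C_0$ it recovers the theorems of Numakura and Jones.

\begin{proposition}\label{opensource}
A Stone category whose source map is open is profinite.
\end{proposition}

\begin{proof}
Let $V$ be a clopen subset of a left module $M$. The largest submodule contained in $V$ is the complement of the image of $\{(f,m):fm\notin V\}$ under the projection to $M$. This projection is a base change of the source map, so it is open and closed. The submodule is thus clopen, and $C$ is separated. Now apply Lemma~\ref{openmod} to $P$ and use Proposition~\ref{modules}.
\end{proof}

\begin{proposition}\label{transitive}
Let $q\colon D\to C$ be a full continuous functor between Stone categories. Suppose that for each $y$, the endomorphisms of $y$ sent to the identity form a group $\Gamma_y$ that acts transitively, by postcomposition, on every fibre of every map $D(x,y)\to C(qx,qy)$. If $C$ is profinite, then so is $D$.
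\end{proposition}

\begin{proof}
Pulling $C$ back along $D_0\to C_0$, we may assume that $q$ is the identity on objects. Let $M$ be a left $D$-module. The orbit space $M/\Gamma$ is compact Hausdorff with Stone fibres over $D_0$, so it is a Stone space. For $f\colon x\to y$ and $\gamma\in\Gamma_x$, we have $f\gamma=\gamma'f$ for some $\gamma'\in\Gamma_y$. It follows that $M/\Gamma$ is a left $C$-module. Its closed and clopen submodules correspond to those of $M$. Hence $D$ is separated.

Let $N$ be the right $C$-module $C_1$, and let $D'$ and $C'$ be its categories of elements over $D$ and $C$. The functor $D'\to C'$ satisfies the hypotheses of the proposition, so $D'$ is separated as well.

By Lemma~\ref{groups}(c), applied to a category with only identities, the bundle $\Gamma\to D_0$ is a cofiltered limit of finite bundles of groups $Q$. Form the balanced products $M_Q=Q\times^\Gamma D_1$ over the target map. Under precomposition, $M_Q$ is a right $D$-module over $N$, that is, a right $D'$-module. Its fibre over $qf$, for $f\colon x\to y$, is the quotient of $Q_y$ by the image of the stabilizer of $f$ in $\Gamma_y$. This shows that $M_Q$ is indeed a Stone space and that $D_1=\lim_QM_Q$. It also shows that $N=M_Q/Q$. As $Q$ is locally constant, $M_Q\to N$ is open.

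By Lemma~\ref{openmod}, $M_Q$ is a cofiltered limit of finite $D'$-modules. Write $N=\lim N_i$ with $N_i$ finite. Then $D'$ is the limit of the categories of elements of the $N_i$ over $D$. So each finite right $D'$-module has the form $F\times_{N_i}N$ for a finite $D$-module $F$, and is a profinite $D$-module. Hence $M_Q$ and $D_1$ are profinite right $D$-modules, and Proposition~\ref{modules} applies.
\end{proof}

\section{Postnikov towers}\label{s5}

Call an ordinary operad \emph{aritywise finite} if it has finitely many colours and finitely many operations of each arity. Throughout this section, $Y$ is a Segal object on $\Omega$ such that $Y(\eta)$ is a Stone space and $hY=\tau_0Y$ is a cofiltered limit of aritywise finite operads. We will prove the following.

\begin{proposition}\label{postnikov}
Let $k,n\geq1$. On $\Omega^{\leq n}$, the map $\tau_kY\to\tau_{k-1}Y$ is a cofiltered limit of maps $Y'\to\tau_{k-1}Y$ of finite type. If $Y$ satisfies {\rm(N)}, then the same holds on $\Omega$.
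\end{proposition}

\subsection{The twisted arrow category}

We need a topology on the homotopy category of the twisted arrow category of $Y$. For a pointed map $\varphi\colon\{*,1,\dots,m'\}\to\{*,1,\dots,m\}$, let $T_\varphi$ be the following tree with leaves $1,\dots,m'$. It has a marked vertex $v$ with inputs numbered $1,\dots,m$. On the $j$-th input sits a vertex whose inputs are the leaves in $\varphi^{-1}(j)$. Below $v$ is the root vertex, whose other inputs are the leaves sent to $*$. A point $t\in Y(T_\varphi)$ is an operation $t|_v\in Y(m)$ placed in a context, and it has a composite in $Y(m')$.

Choose surjections $S_m\to Y(m)$ from Stone spaces. Let $D$ have objects $\coprod_mS_m$, and let its space of arrows from $S_m$ to $S_{m'}$ be
\[\coprod_\varphi\pi_0\big(S_m\times_{Y(m)}Y(T_\varphi)\times_{Y(m')}S_{m'}\big).\]
Suppose $T$ is any tree with numbered leaves, and $v$ a vertex with numbered inputs. There is a unique $\varphi$ and a unique map $T_\varphi\to T$ preserving the root, the marked vertex and the numberings. So a point $t\in Y(T)$, together with paths from $t|_v$ to $y\in S_m$ and from the composite of $t$ to $y'\in S_{m'}$, gives an arrow $\theta_{T,v}(t)\colon y\to y'$. We suppress the paths from the notation.

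To compose arrows represented by $t\in Y(T_\varphi)$ and $t'\in Y(T_{\varphi'})$, let $T$ be obtained by substituting $T_\varphi$ for the marked vertex of $T_{\varphi'}$. The Segal condition gives $Y(T)\simeq Y(T_\varphi)\times_{Y(m')}Y(T_{\varphi'})$, and the composite is $\theta_{T,v}(t,t')$. This is continuous, being induced by maps of profinite spaces. Let $\alpha\colon R\to T$ preserve the root and the leaves, let $w$ be a vertex of $R$, and let $v$ be a vertex of the subtree $\alpha(w)$. The uniqueness of the maps $T_\varphi\to T$ yields
\begin{equation}\label{theta}
\theta_{T,v}(t)=\theta_{R,w}(\alpha^*t)\circ\theta_{\alpha(w),v}(t|_{\alpha(w)}).
\end{equation}
Applied to a threefold substitution, this gives associativity. The case where $T$ is a corolla provides the identities, functors $\Pi(Y(m),S_m)\to D$, and isomorphisms that account for changes of numbering.

Let $D^{\leq n}$ be the full subcategory of objects of arity at most $n$. It is a Stone category.

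\begin{lemma}\label{twprof}
The category $D^{\leq n}$ is profinite.
\end{lemma}

\begin{proof}
For an operad $H$ in Stone spaces, the same construction with $S_m=H(m)$ gives a Stone category $\Tw^{\leq n}(H)$. This commutes with cofiltered limits and is finite for aritywise finite $H$. So $\Tw^{\leq n}(hY)$ is profinite. We apply Proposition~\ref{transitive} to the evident functor $q\colon D^{\leq n}\to\Tw^{\leq n}(hY)$.

Fix $y\in S_m$ and $y'\in S_{m'}$, and let $W$ be the fibre of $\coprod_\varphi Y(T_\varphi)\to Y(m)$ over $y$. Then $D(y,y')$ is the set of components of the fibre of $W\to Y(m')$ over $y'$. The arrows $qy\to qy'$ are the components of $W$ that map to the component of $y'$. By the long exact sequence, $q$ is full and its fibres are the orbits of $\pi_1(Y(m'),y')$, acting by postcomposition. Taking $y=y'$ shows that $\Gamma_{y'}$ is the image of this group.
\end{proof}

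\subsection{Approximating a Postnikov stage}

Fix $k\geq1$ and put $G_y=\pi_k(Y(m),y)$. As $Y(\eta)$ is a Stone space, the Segal condition gives
\[\pi_k(Y(T),t)=\prod_vG_{t|_v}.\]
Restricting composition to the factor of the marked vertex makes $G$ a left module of groups over $D$. For any map $\alpha\colon R\to T$, the homomorphism $\pi_k(Y(T),t)\to\pi_k(Y(R),\alpha^*t)$ is then
\begin{equation}\label{formula}
(g_v)_v\longmapsto\Big(\prod_{v\in\alpha(w)}\theta_{\alpha(w),v}(t|_{\alpha(w)})\,g_v\Big)_w.
\end{equation}

Call a homomorphism $G\to G'$ to a finite module of groups over $D^{\leq n}$ \emph{admissible} if it satisfies condition (I) of Section~\ref{s21} over each $Y(m)$ with $m\leq n$, and
\begin{enumerate}
\item[(II)] for each $T\in\Omega^{\leq n}$ with exactly two vertices $v,w$ and each $t\in Y(T)$, the images in $G'$ of $\theta_{T,v}(t)$ and $\theta_{T,w}(t)$ commute.
\end{enumerate}
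Condition (II) then holds for any two distinct vertices of any $T\in\Omega^{\leq n}$. Indeed, contract all inner edges except one separating them, and use \eqref{theta}.

\begin{lemma}\label{admissible}
Let $G\to G'$ be a homomorphism to a finite module of groups over $D^{\leq n}$. Every sufficiently small clopen submodule of groups of $G'$ containing the image of $G$ is admissible. In particular, $G$ is the cofiltered limit of the admissible modules under it.
\end{lemma}

\begin{proof}
Conditions (I) and (II) are finitely many equations in $G'$. Each involves one or two variables in $G'$ and a parameter in a Stone space: an element of $G$, or a pair of arrows in a closed subset of $D_1\times D_1$. Since $G'$ is a finite covering, each equation fails on a compact set. The equations hold in $G$, hence whenever the variables lie in the image $I$ of $G$. By Lemmas~\ref{twprof} and~\ref{groups}(b), $I$ is the filtered intersection of the clopen submodules of groups containing it. Compactness gives the first claim, and Lemma~\ref{groups}(c) the second.
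\end{proof}

\begin{proof}[Proof of Proposition~\ref{postnikov}]
Let $G\to G'$ be admissible. By Section~\ref{s21}, the restriction of $G'$ to $\Pi(Y(m),S_m)$ is a group object in finite coverings of $Y(m)$, and the arrows $\theta_{T,v}$ define homomorphisms of coverings of $Y(T)$. For $T\in\Omega^{\leq n}$, let $G'_T$ be the covering of $Y(T)$ with fibres $\prod_vG'_{t|_v}$. By (I), it is an object of $\mathbf G(Y(T))$. By (II), formula \eqref{formula} defines a homomorphism from $G'_T$ to the pullback of $G'_R$ for each $\alpha\colon R\to T$. These homomorphisms are compatible with the maps from $\pi_kY$, and with composition by \eqref{theta}.

The categories $\mathbf G(Y(T))$ are ordinary categories, so no further coherence is needed. Lemma~\ref{gerbe} turns these data into a factorization
\[Y\longrightarrow Y'\longrightarrow\tau_{k-1}Y\]
of presheaves on $\Omega^{\leq n}$, functorially in $G'$. The second map is levelwise finite, with fibres $\prod_vK(G'_{t|_v},k)$. Comparing fibres shows that $Y'$ satisfies the Segal condition, so this map is of finite type. By Lemma~\ref{admissible}, the map $\tau_kY\to\lim_{G'}Y'$ induces isomorphisms on the homotopy groups of the fibres over $\tau_{k-1}Y$. This proves the first assertion.

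Now assume (N). We use modules of groups $G'$ under $G$ over all of $D$ that are finite in each arity, trivial in all large arities, and satisfy (I) and (II) without a bound on the width. They form a cofiltered category, and the construction above gives maps of finite type on $\Omega$. It remains to see that $G\to\lim G'$ is bijective. Surjectivity follows from Lemma~\ref{groups}(b), as before.

For injectivity, we first factor arrows. Consider an arrow of type $\varphi$ from arity $m$ to arity $m'$. The tree $T_\varphi$ has $m-l$ stumps for some $l\leq m'$. By \eqref{theta}, the arrow factors as an insertion of $m-l$ constants followed by an arrow from arity $l$ to arity $m'$. Inserting the constants one at a time, it passes through every arity between $m$ and $l$.

Let $g\neq1$ be an element of $G$ of arity $m'$. Choose $\psi\colon G\to K$ as in Lemma~\ref{groups}(a), trivial outside arity $m'$. For $l\leq m'$, the elements $x$ of arity $l$ with $\psi(fx)=1$ for all arrows $f$ form an open neighbourhood of the unit section. By compactness, it contains the kernel of the map induced on $\pi_k$ by some map from $Y(l)$ to a $\pi$-finite space. So (N) and the factorization above give an $n>m'$ such that $\psi(fx)=1$ for all $x$ of arity $n$ and all $f$.

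By Lemma~\ref{coind}, there is a homomorphism from $G$ to a finite module over $D^{\leq n}$ that does not kill $g$ and is trivial in arity $n$. By Lemmas~\ref{groups}(b) and~\ref{admissible}, we can shrink its target to an admissible $G'$ that is itself trivial in arity $n$. Extend $G'$ by trivial groups in higher arities. Every arrow from an arity greater than $n$ to an arity at most $n$ passes through arity $n$, so this is a module under $G$ over all of $D$. Condition (II) holds for wider trees with two vertices, because either the root vertex or the composite has arity greater than $n$. This proves injectivity.
\end{proof}

\section{A classification of the fibrant objects}\label{s6}

We now prove Theorem~\ref{B}. What is still missing is the bottom of the Postnikov tower in the open and closed cases.

\begin{proposition}\label{bottom}
Let $H$ be an open or closed operad in Stone spaces whose category $C$ of unary operations is profinite. Then $H$ is pro-$\pi$-finite on $\Oo$, respectively $\Ocl$.
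\end{proposition}

\begin{proof}
By Lemma~\ref{width}, it suffices to show that each $H|_{\Omega^{\leq n}}$ is pro-$\pi$-finite. For $n=1$, write $C$ as a limit of finite categories and, in the closed case, add one constant for each object.

Let $n\geq2$ and $Z=R_{n-1}H$. By induction and Lemma~\ref{width}, $Z$ is an operad in Stone spaces whose restriction to $\Omega^{\leq n}$ is pro-$\pi$-finite. The map $H\to Z$ is bijective in arities less than $n$. Permutations and composition with unary operations make $H(n)\to Z(n)$ a map of modules over the profinite category $((C^{op})^n\rtimes\Sigma_n)\times C$. By Proposition~\ref{modules}, it is a cofiltered limit of maps of finite modules. Pulling these back to $Z(n)$, we can write $H(n)=\lim_jN_j$ for maps of modules $N_j\to Z(n)$ that are finite coverings.

Replace $H(n)$ by $N_j$, keeping the lower arities. We define the partial compositions in which all arities are at most $n$. Operations of lower arity compose into $N_j$ through $H(n)\to N_j$. Elements of $N_j$ compose with unary operations by the module structure, and with constants through $N_j\to Z(n)$. We check the operad axioms indexed by trees of width at most $n$. If no vertex has arity $n$, the axiom is inherited from $H$. If the composite has arity less than $n$, it is inherited from $Z$. Otherwise, all vertices but one are unary, and it is a module axiom.

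Labelling trees by these operations thus gives Segal objects $H_j$ on $\Omega^{\leq n}$ with $H=\lim_jH_j$, and the maps $H_j\to Z$ are of finite type. Proposition~\ref{descent} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{model}, we have to decide when a Segal object $Y$ is pro-$\pi$-finite. In cases (b) and (c), Lemma~\ref{colours}(b) allows us to assume that $Y(\eta)=S$.

Suppose that $Y=\lim A_i$ with $A_i$ $\pi$-finite. After reindexing, $S=\lim S_i$ for finite sets $S_i$ mapping compatibly to $A_i(\eta)$. Replacing $A_i$ by $(A_i)_{S_i}$, we find that $hY=\lim\tau_0A_i$ is a cofiltered limit of aritywise finite operads. This shows that the condition in (b) is necessary, and on $\Omega$ it gives (F). Any map $Y(n)\to K$ factors through some $A_i(n)$. On $\Omega$, the spaces of operations of $A_i$ are contractible in large arities, and (N) follows.

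Conversely, assume (F) and (N) in case (c). By (F), $\tau_0Y$ is pro-$\pi$-finite. By Propositions~\ref{postnikov} and~\ref{descent} and induction, so is every $\tau_kY$. Hence so is $Y=\lim_k\tau_kY$.

In case (b), assume that $h_1Y$ is profinite. By Proposition~\ref{bottom}, $hY$ is pro-$\pi$-finite. By the second paragraph, it is a cofiltered limit of aritywise finite operads. The same induction on $k$, carried out on $\Omega^{\leq n}$, shows that $Y|_{\Omega^{\leq n}}$ is pro-$\pi$-finite for every $n$. Now apply Lemma~\ref{width}. If $\pi_0Y(\eta)$ is finite, we can choose $S$ finite, and $h_1Y$ is profinite by Proposition~\ref{opensource}.

In case (a), regard $Y$ as an open Segal object. Then $h_1Y=\Pi(Y(\eta),S)$ is profinite. By (b), $Y$ is a cofiltered limit of $\pi$-finite objects on $\Oo$, and these restrict to $\pi$-finite objects on $\Oor$.
\end{proof}

\begin{example}\label{stralka}
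The condition in (b) cannot be dropped. Following Stralka \cite{Str}, order the Cantor set by putting $x\prec y$ only when $(x,y)$ is one of the removed intervals. The resulting partial order is closed, so it defines a Stone category $C$. A continuous functor $F$ from $C$ to a finite category is constant on the objects in each of the $2^N$ basic intervals, for some $N$. Consecutive intervals are joined by an arrow, so there is an arrow $F(0)\to F(1)$. If $C$ were profinite, compactness would give an arrow $0\to1$, but there is none. Viewed as an open operad with only unary operations, $C$ is thus a complete Segal object that is not levelwise equivalent to a fibrant object. Adding one constant of each colour gives a closed example.
\end{example}

\section{The universal property of profinite completion}\label{s7}

In this final section we compare the two completions. We start by observing that the one of Boavida--Horel--Robertson exists for every operad.

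\begin{lemma}\label{exists}
For each of the four categories $\Og$ and each Segal space $X$, the functor $\Map(X,U-)$ on Segal objects is corepresented by a Segal object $LX$. One has $LX(\eta)\simeq\wh{X(\eta)}$.
\end{lemma}

\begin{proof}
The $\infty$-category $\Fun(\Og^{op},\cP)^{op}$ is presentable. In it, the Segal objects are those at which a set of natural transformations between colimit-preserving functors are invertible. They therefore form a presentable subcategory closed under colimits \cite[Prop.~5.5.3.13]{HTT}, whose inclusion has a right adjoint. Apply this adjoint to $\wh X$. The last claim follows by mapping into $E(B)$.
\end{proof}

Theorem~\ref{A} says that $LX$ is pro-$\pi$-finite. It is a consequence of the following statement.

\begin{proposition}\label{factor}
Let $X$ be a Segal space and $Y$ a Segal object on $\Oo$ or $\Ocl$. Every map $\wh X\to Y$ factors through a pro-$\pi$-finite Segal object.
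\end{proposition}

\begin{proof}[Proof of Theorem~\ref{A}, assuming Proposition~\ref{factor}]
For $\Oo$ and $\Ocl$, factor $\wh X\to LX$ through a pro-$\pi$-finite $Y'$. The universal property of $LX$ makes it a retract of $Y'$, so $LX$ is pro-$\pi$-finite. For $\Oor$, this holds by Theorem~\ref{B}(a). By Proposition~\ref{model}, $LX\simeq\wh X_f$. If $\wh X$ is a Segal object, then $LX\simeq\wh X$. Finally, by Lemmas~\ref{colours}(a) and~\ref{DK}, the complete pro-$\pi$-finite object $(LX)^c$ corepresents $\Map(X,U-)$ on all complete Segal objects. It is therefore the fibrant replacement in $\gdP_{RSC}$.
\end{proof}

\begin{remark}
By the adjunctions of Section~\ref{s22}, the first equivalence in Theorem~\ref{A} also holds when $Y$ is an arbitrary Segal object on $\Omega$, with any constants. For uncoloured $X$ and $Y$ this is the universal property as recalled in \cite[\S9.1]{BM}.
\end{remark}

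Profinite completion does not preserve pullbacks, but a weak form of this survives. For sets, the next lemma is the classical fact that the ultrafilter functor $\beta$ preserves weak pullbacks.

\begin{lemma}\label{weakpb}
For maps of spaces $A\to B\leftarrow C$, the map $(A\times_BC)^\wedge\to\wh A\times_{\wh B}\wh C$ is surjective.
\end{lemma}

\begin{proof}
The completed cospan is the cofiltered limit of the cospans $A'\to B'\leftarrow C'$ of $\pi$-finite spaces under the given one. By compactness, it suffices to refine each of these to one whose pullback receives a surjection from $A\times_BC$.

Consider the finite covering of $B'$ consisting of the triples $(b',I,J)$ with $I\subseteq\pi_0A'_{b'}$ and $J\subseteq\pi_0C'_{b'}$. The map $B\to B'$ lifts to it, by sending $b$ to the images of $\pi_0A_b$ and $\pi_0C_b$. Let $B''$ be the image of this lift. Let $A''\subseteq A'\times_{B'}B''$ and $C''\subseteq C'\times_{B'}B''$ consist of the components of the fibres lying in $I$ and $J$. Then $B\to B''$ is surjective, and so are $A_b\to A''_{b''}$ and $C_b\to C''_{b''}$ for every $b$ with image $b''$. Hence $A\times_BC\to A''\times_{B''}C''$ is surjective.
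\end{proof}

\begin{proof}[Proof of Proposition~\ref{factor}]
Put $B=\wh{X(\eta)}$, and let $Y'$ be the levelwise image of $\wh X\to Y_B$. Then $Y'(\eta)=B$. The Segal map $Y'(T)\to Y'(T_e)\times_BY'(T^e)$ is an inclusion of subobjects of $Y_B(T)$. It is surjective, because
\[\wh{X(T)}\longrightarrow\wh{X(T_e)}\times_B\wh{X(T^e)}\longrightarrow Y'(T_e)\times_BY'(T^e)\]
is surjective by Lemma~\ref{weakpb}. So $Y'$ is a Segal object.

Choose a surjection $X_0\to X(\eta)$ from a set, and put $X_1=X_0\times_{X(\eta)}X(C_1)\times_{X(\eta)}X_0$. We compute $h_1Y'$ using the surjection $S=\beta X_0\to B$. Two applications of Lemma~\ref{weakpb} show that
\[\beta(\pi_0X_1)=\pi_0\wh{X_1}\longrightarrow\pi_0Y'(1)\]
is surjective. Its composite with the source map of $h_1Y'$ is $\beta s$, where $s\colon\pi_0X_1\to X_0$ is the source map. The map $\beta s$ is open, since it sends the clopen set $\beta V$, for $V\subseteq\pi_0X_1$, onto $\beta(sV)$. Hence the source map of $h_1Y'$ is open. By Proposition~\ref{opensource} and Theorem~\ref{B}(b), $Y'$ is pro-$\pi$-finite.
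\end{proof}

It remains to see what goes wrong for $\Omega$.

\begin{proof}[Proof of Theorem~\ref{C}]
Let $Y$ be the completion of $X$ in $\dP_{RS}$. Mapping into $E(B)$ shows that $Y(\eta)\simeq*$. Restricting $\pi$-finite approximations to this colour, we can write $Y$ as a cofiltered limit of uncoloured $\pi$-finite operads $A$ under $X$. Choose $e\in X(0)$ and, for any $m$, an operation $\mu\in X(m+1)$. As $X(1)$ is connected, $\mu(-,e,\dots,e)$ is homotopic to the identity. So the identity of $A(n)$ factors through $A(n+m)$, which is contractible for large $m$. Hence each $A$ is terminal, and so is $Y$. Being complete, $Y$ is also the completion in $\dP_{RSC}$.

The unital associative operad $\mathrm{Ass}$ is aritywise finite, so it is a Segal object receiving a map from $\mathrm{Ass}$. It receives no map from the terminal object, since $\Sigma_2$ acts freely on $\mathrm{Ass}(2)$.
\end{proof}

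\end{document}
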